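\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\p{\mathbf{p}}
\def\I{\mathcal{I}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}

\title{On normality for self-similar measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Baker: if the maps of an iterated function system share a contraction ratio $\lambda$ and $\frac{\log b}{\log|\lambda|}$ is irrational, then each of its non-atomic self-similar measures gives full mass to the numbers that are normal in base $b$. The proof consists of one covariance estimate and Wiener's lemma.
\end{abstract}

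\section{Introduction}
Given an integer $b\geq 2$, we call $x\in\mathbb{R}$ normal in base $b$ when $(b^nx)_{n\geq1}$ is uniformly distributed modulo one. Borel \cite{Bor} showed that this property is typical for Lebesgue measure. It is expected to be typical for any natural measure whose construction is unrelated to $b$. For self-similar measures this expectation has been confirmed, by proofs that draw on a good deal of ergodic theory. Our purpose is to show that a second moment calculation is enough.

\subsection{Background and statement of results}
An iterated function system (IFS) is a finite family $\{\varphi_i(x)=\lambda_ix+t_i\}_{i\in\I}$ of maps of $\mathbb{R}$ with $0<|\lambda_i|<1$. It is equicontractive if all the $\lambda_i$ coincide. By Hutchinson \cite{Hut}, each probability vector $\p=(p_i)_{i\in\I}$ determines exactly one Borel probability measure $\mu$ with
\begin{equation}\label{selfsimilar}
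\mu=\sum_{i\in\I}p_i\cdot\varphi_i\mu,
\end{equation}
where $\varphi_i\mu$ is the image of $\mu$ under $\varphi_i$. Such a $\mu$ is called a self-similar measure, and it is fully supported if every $p_i$ is positive. We write $e(x)=e^{2\pi ix}$ and $\widehat\mu(s)=\int e(sx)\,d\mu(x)$.

Cassels \cite{Cas} and Schmidt \cite{Sch} showed that typical points for the natural measure on the middle third Cantor set are normal in every base that is not a power of three. Hochman and Shmerkin \cite{HocShm} extended this to self-similar measures satisfying a separation condition, and Hochman \cite{Hoc} later indicated a shorter route in the strongly separated case. Algom, Rodriguez Hertz and Wang \cite{ARHW} needed no separation, but assumed instead that $\widehat\mu$ vanishes at infinity. For equicontractive systems, Baker \cite{Bak} dispensed with both assumptions. His theorem is the one we reprove.

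\begin{thm}[Baker]\label{Main theorem}
Let $\mu$ be a non-atomic self-similar measure of an equicontractive IFS $\{\varphi_i(x)=\lambda x+t_i\}_{i\in\I}$. If $b\geq2$ is an integer with $\frac{\log b}{\log|\lambda|}\notin\mathbb{Q}$, then $\mu$ almost every $x$ is normal in base $b$.
\end{thm}

Baker disintegrates $\mu$ into random measures with strong separation, and then applies three results from \cite{Hoc}: a martingale theorem comparing orbits with conditional measures, an ergodic theorem along the times $\lfloor\theta n\rfloor$, and an estimate for the Fourier transform of a randomly scaled measure. The later proofs by Algom, Baker and Shmerkin \cite{ABS} and by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} give more general statements, and both go through the scenery flow and the normality criterion of \cite{HocShm}.

Our proof uses no disintegration, no martingale or ergodic theorem, and no scenery flow. It rests on the inequality
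\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Ne(lb^nx)\Big|\leq\int_0^1\big|\widehat\mu(l|\lambda|^{-t})\big|\,dt\qquad\text{for $\mu$ almost every }x.
\]
The left side is unchanged when $l$ is multiplied by $b$, and the right side tends to zero as $|l|\to\infty$. So the left side vanishes for $l\neq0$.

Several of the ideas are borrowed. Comparing a Weyl sum with its conditional expectations comes from \cite{HocShm,Hoc}, and averaging the Fourier transform over an irrational rotation of scales comes from \cite{Hoc}. Conditioning on the coding of a point, which makes overlaps irrelevant, comes from \cite[Section 7]{ARHW}; see also the exposition in \cite{Alg}. The passage from $l$ to $lb^k$ appears in \cite{ARHW,Bak}. What we add is the observation that these ideas combine directly, with no hypothesis on separation or Fourier decay, and that a short covariance bound can replace the martingale theorem.

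With one further step the same argument handles unequal contraction ratios. The resulting statement was conjectured in \cite{Bak} and first proved in \cite{ABS}. We treat it separately in Section \ref{general}, which plays no part in the proof of Theorem \ref{Main theorem}.

\begin{thm}[Algom, Baker and Shmerkin]\label{General theorem}
Let $\mu$ be a non-atomic fully supported self-similar measure of an IFS $\{\varphi_i(x)=\lambda_ix+t_i\}_{i\in\I}$. If $b\geq2$ is an integer with $\frac{\log b}{\log|\lambda_i|}\notin\mathbb{Q}$ for some $i\in\I$, then $\mu$ almost every $x$ is normal in base $b$.
\end{thm}

The following example, a case of one in \cite{Bak}, shows why the average over $t$ is needed.

\begin{example}
Let $\lambda=(\sqrt5-1)/2$ and let $\mu$ be the law of $\sum_{j\geq0}\pm\lambda^j$ with independent fair signs. This measure is non-atomic, but Erd\H{o}s \cite{Erd} showed that $\widehat\mu$ does not vanish at infinity. As $\lambda$ is an algebraic unit, no positive power of $\lambda^{-1}$ is an integer. Hence Theorem \ref{Main theorem} applies in every base.
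\end{example}

We finish by mentioning some neighbouring results. Dayan, Ganguly and Weiss \cite{DGW} obtained normality when $\lambda=1/b$ from an irrationality condition on the translations. Manai \cite{Man} recently gave a streamlined account of a case of their theorem, in which a random series is also split into a head and an independent tail. Chow and Yu \cite{CY} proved a rate of equidistribution for missing-digit measures with prime base.

\section{Proof of Theorem \ref{Main theorem}}
We use three standard facts from \cite[Chapter 1]{KN}. A sequence $(x_n)$ is uniformly distributed modulo one if and only if $\frac1N\sum_{n\leq N}e(lx_n)\to0$ for all non-zero integers $l$ (Weyl's criterion). In that case $\frac1N\sum_{n\leq N}f(\{x_n\})\to\int_0^1f$ for every continuous $f$ on $[0,1]$, where $\{\cdot\}$ is the fractional part. Finally, $(\theta n)$ is uniformly distributed modulo one when $\theta$ is irrational.

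Let $\xi_0,\xi_1,\ldots$ be independent random variables with law $\sum_ip_i\delta_{t_i}$, and put
\[
Z=\sum_{j=0}^\infty\xi_j\lambda^j,\qquad L(l)=\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Ne(lb^nZ)\Big|.
\]
The law of $Z$ satisfies \eqref{selfsimilar}, so it is $\mu$. By Weyl's criterion it suffices to show that $L(l)=0$ almost surely for each non-zero integer $l$. We first bound $L(l)$ by an average of $|\widehat\mu|$, and then show that this average is small when $|l|$ is large.

\subsection{Bounding the Weyl sums}
We need the following classical form of the law of large numbers.

\begin{lemma}\label{LLN}
Let $D_1,D_2,\ldots$ be complex random variables with $|D_n|\leq2$ and $\E|D_1+\cdots+D_N|^2=O(N)$. Then $A_N:=\frac1N\sum_{n\leq N}D_n\to0$ almost surely.
\end{lemma}

\begin{proof}
We have $\E\sum_k|A_{k^2}|^2=\sum_kO(k^{-2})<\infty$, so $A_{k^2}\to0$ almost surely. If $k^2\leq N<(k+1)^2$, then $|A_N|\leq|A_{k^2}|+4/k$.
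\end{proof}

Let $r=1/|\lambda|$ and $\theta=\log b/\log r$. Thus $b=r^\theta$, and $\theta>0$ is irrational.

\begin{prop}\label{key}
For each integer $l$, almost surely $L(l)\leq\int_0^1|\widehat\mu(lr^t)|\,dt$.
\end{prop}

\begin{proof}
Let $\B_n$ be the $\sigma$-algebra generated by the $\xi_j$ with $j<\lfloor\theta n\rfloor$, and let $Z_n=\sum_{j<\lfloor\theta n\rfloor}\xi_j\lambda^j$. Then $Z-Z_n=\lambda^{\lfloor\theta n\rfloor}Y_n$, where $Y_n$ has law $\mu$ and is independent of $\B_n$. Since $b^n|\lambda|^{\lfloor\theta n\rfloor}=r^{\{\theta n\}}$, we have $|Z-Z_n|=O(b^{-n})$ uniformly. Since also $|\widehat\mu|$ is even, the numbers
\[
c_n:=\E\,e\big(lb^n(Z-Z_n)\big)\qquad\text{satisfy}\qquad|c_n|=\big|\widehat\mu(lr^{\{\theta n\}})\big|.
\]
Define
\begin{equation}\label{Dn}
D_n=e(lb^nZ)-c_ne(lb^nZ_n)=e(lb^nZ_n)\Big(e\big(lb^n(Z-Z_n)\big)-c_n\Big).
\end{equation}
In the last product the first factor is $\B_n$-measurable, while the second has mean zero and is independent of $\B_n$. Hence $\E[D_n\overline{W}]=0$ for every bounded $\B_n$-measurable $W$. Given $m\leq n$, we apply this to
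\[
W=e(lb^mZ_n)-c_me(lb^mZ_m),
\]
which satisfies $|D_m-W|\leq2\pi|l|b^m|Z-Z_n|$. As $|D_n|\leq2$, we obtain
\begin{equation}\label{covariance}
\big|\E[D_n\overline{D_m}]\big|=\big|\E[D_n\overline{(D_m-W)}]\big|=O(b^{m-n}),
\end{equation}
with a constant independent of $m$ and $n$. Summing over $m\leq n\leq N$ gives $\E|D_1+\cdots+D_N|^2=O(N)$. By Lemma \ref{LLN} and \eqref{Dn}, almost surely
\begin{equation}\label{cbound}
L(l)\leq\limsup_{N\to\infty}\frac1N\sum_{n=1}^N|c_n|.
\end{equation}
Because $\theta$ is irrational, the right side equals $\int_0^1|\widehat\mu(lr^t)|\,dt$.
\end{proof}

\subsection{Applying Wiener's lemma}
The next statement is a version of Wiener's lemma; a quantitative form is \cite[Lemma 3.2]{Hoc}.

\begin{lemma}\label{Wiener}
If $\mu$ is a non-atomic Borel probability measure on $\mathbb{R}$ and $r>1$, then $\int_0^1|\widehat\mu(sr^t)|\,dt\to0$ as $|s|\to\infty$.
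\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, Fubini's theorem and the substitution $u=r^t$,
\[
\Big(\int_0^1|\widehat\mu(sr^t)|\,dt\Big)^2\leq\iint\Big(\int_1^re\big(s(x-y)u\big)\frac{du}{u\log r}\Big)\,d\mu(x)\,d\mu(y).
\]
The innermost integral has modulus at most $1$, and for $x\neq y$ it tends to $0$ by the Riemann--Lebesgue lemma. Since $\mu$ has no atoms, the diagonal is $\mu\times\mu$-null. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main theorem}]
Fix a non-zero integer $l$. For each $k\geq1$ the sums defining $L(l)$ and $L(lb^k)$ differ in at most $2k$ terms, so $L(l)=L(lb^k)$. By Proposition \ref{key}, almost surely
\[
L(l)=L(lb^k)\leq\int_0^1|\widehat\mu(lb^kr^t)|\,dt\qquad\text{for all }k\geq1.
\]
Letting $k\to\infty$ and using Lemma \ref{Wiener}, we get $L(l)=0$.
\end{proof}

\section{Proof of Theorem \ref{General theorem}}\label{general}
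We replace $\lfloor\theta n\rfloor$ by a stopping time, as in \cite{ARHW}, and the rotation by a random walk. Let $i_1,i_2,\ldots$ be independent with law $\p$. Put $\Lambda_0=1$, $\Lambda_m=\lambda_{i_1}\cdots\lambda_{i_m}$ and $S_m=-\log_b|\Lambda_m|$. Then $Z=\sum_{m\geq0}\Lambda_mt_{i_{m+1}}$ has law $\mu$, and we define $L(l)$ as before.

The walk $(S_m)$ is almost surely uniformly distributed modulo one. This is a case of a theorem of Robbins \cite{Rob}, and it can be seen as follows. If $q$ is a non-zero integer, our hypotheses give $z:=\E\,e(qS_1)\neq1$. Therefore
\[
\E\Big|\sum_{m=1}^Me(qS_m)\Big|^2=M+2\operatorname{Re}\sum_{m=1}^M\sum_{d=1}^{m-1}z^d\leq M+\frac{4M}{|1-z|},
\]
and Lemma \ref{LLN} and Weyl's criterion apply.

Choose an integer $K$ such that $1/K\leq-\log_b|\lambda_i|\leq K$ for all $i\in\I$. For $n\geq1$ let $\tau_n$ be the least $m$ with $S_m\geq n$, so that
\[
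1\leq\tau_n\leq Kn\qquad\text{and}\qquad n\leq S_{\tau_n}<n+K.
\]
Let $\B_n$ be generated by the word $(i_1,\ldots,i_{\tau_n})$, and let $Z_n=\sum_{m<\tau_n}\Lambda_mt_{i_{m+1}}$. The $\B_n$ increase with $n$. Since $\tau_n$ is a stopping time, $Z-Z_n=\Lambda_{\tau_n}Y_n$, where $Y_n$ has law $\mu$ and is independent of $\B_n$. In particular $|Z-Z_n|=O(b^{-n})$, and
\[
c_n:=\E\big[e\big(lb^n(Z-Z_n)\big)\,\big|\,\B_n\big]=\widehat\mu(lb^n\Lambda_{\tau_n}).
\]
With $D_n$ defined by \eqref{Dn} we have $\E[D_n\,|\,\B_n]=0$, and the variable $W$ in the proof of Proposition \ref{key} is still $\B_n$-measurable. So \eqref{covariance} and \eqref{cbound} hold as before.

Given $n$, put $m=\tau_n$ and $j=\lfloor S_m\rfloor-n\in\{0,\ldots,K-1\}$. Then $|c_n|=|\widehat\mu(lb^{-j-\{S_m\}})|$, and the pair $(m,j)$ determines $n$. Hence
\[
\sum_{n=1}^N|c_n|\leq\sum_{j=0}^{K-1}\sum_{m=1}^{KN}\big|\widehat\mu(lb^{-j-\{S_m\}})\big|.
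\]
By \eqref{cbound} and the uniform distribution of $(S_m)$, almost surely
\[
L(l)\leq K\sum_{j=0}^{K-1}\int_0^1|\widehat\mu(lb^{-j-t})|\,dt=K\sum_{j=1}^{K}\int_0^1|\widehat\mu(lb^{-j}b^t)|\,dt.
\]
The right side tends to $0$ as $|l|\to\infty$, by Lemma \ref{Wiener} with $r=b$. Since $L(l)=L(lb^k)$ for all $k\geq1$, it follows that $L(l)=0$ almost surely for each non-zero integer $l$. Weyl's criterion now gives the theorem.\qed

\end{document}
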